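# Algorithmic Metatheorems for Tree-Like Solutions: Neighborhood Diversity and Complements of Sparse Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper proves two algorithmic metatheorems for dense graphs and determines the limits of each. In both, the solution rather than the input is required to be tree-like.

Courcelle's theorem for monadic second order (MSO) logic with edge sets breaks down already on cliques. Knop, Koutecký, Masařík and Toufar asked for a metatheorem explaining the many problems that are nevertheless tractable on graphs of bounded neighborhood diversity. They also asked whether Courcelle's theorem has a version for complements. We answer both questions.

First, we let an MSO formula guess an ordered forest on the vertices and impose linear cardinality constraints. Model checking for this logic is FPT parameterized by neighborhood diversity. Unless E = NE, it is not even in XP on any hereditary class of unbounded neighborhood diversity.

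Second, we ask for a spanning subgraph of bounded treewidth with a given MSO property. This problem is in XP on the complements of all $K_{t,t}$-free graphs, and it is FPT there if the subgraph must have bounded degree. For the complements of an arbitrary subgraph-closed class, we determine whether it is FPT, in XP and W[1]-hard, or NP-hard.

## 1. Introduction

Courcelle's theorem [4] says that a property expressible in MSO logic with edge sets (MSO₂) can be tested in linear time on graphs of bounded treewidth. On dense graphs one usually has to retreat to MSO₁, which has no edge sets. Indeed, unless E = NE, some fixed MSO₂ sentence cannot be evaluated in polynomial time even on cliques [6, 24].

Yet many problems outside MSO₁ are tractable on simple dense graphs. Lampis [23] introduced neighborhood diversity and showed that Chromatic Number and Hamiltonian Cycle are fixed-parameter tractable (FPT) for this parameter. A long list of problems followed, most with an integer program of their own.

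Knop, Koutecký, Masařík and Toufar [20] classified the extensions of MSO by cardinality constraints for neighborhood diversity and for treewidth. Their conclusions raise two questions.

1. Is there a metatheorem for the tractable problems on bounded neighborhood diversity that these logics cannot express?
2. Hamiltonian Path is FPT in the treewidth of the complement [9]. Is this an instance of a Courcelle-type theorem for complements?

We answer both by placing the structural restriction on the solution. A Hamiltonian cycle, a coloring and a system of disjoint paths are tree-like objects, however dense the surrounding graph is.

### 1.1. Related work

**Extended logics.** Local cardinality constraints are due to Szeider [32] and global ones to Ganian and Obdržálek [15]. Their linear variants are jointly FPT for neighborhood diversity [20] and for vertex integrity [18]. Recent extensions of Courcelle's theorem add optimality predicates [17] and metric predicates [3]. In all these logics a solution is a bounded number of sets. Rao [29] allows partitions into arbitrarily many MSO-definable parts and obtains XP algorithms for clique-width.

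**Individual problems.** Separate FPT algorithms for neighborhood diversity are known for Vertex-Disjoint Paths and Precoloring Extension [14], distance labelings [10], and Sum Coloring and Max-$q$-Cut [16], among others. Further ones continue to appear [1].

**Complements.** Duarte, de Oliveira Oliveira and Souza [8] solve Longest Path and Longest Cycle in FPT time in the degeneracy of the complement. Fomin, Golovach, Sagunov and Simonov [12] solve Hamiltonicity and related path problems in FPT time in the independence number. Their parameter is more general than ours, while our class of problems is much wider.

**Techniques.** Parikh's theorem [28] was applied to MSO-definable classes of bounded width by Courcelle [5] and by Fischer and Makowsky [11]. The integer program of [10], which counts the arcs of a walk, can be read as an instance of it. Section 3 combines this idea with results on integer programming [19, 25], and its lower bound adapts the unary encoding of [6, 24]. The vertex exchange in Section 4.3 goes back to Sauer and Spencer [30].

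### 1.2. Our contribution

We define a logic $\mathrm{MSO}^{\mathrm{lay}}$ in which a solution includes a *layout*, that is, an arbitrary ordered forest on the vertex set. Linear cardinality constraints may be imposed globally, on neighborhoods, and on each tree of the layout. Precise definitions are in Section 2.

**Theorem 1.1.** *$\mathrm{MSO}^{\mathrm{lay}}$ model checking is FPT parameterized by $\mathrm{nd}(G)$ and $\|\varphi\|$.*

This contains the FPT theorem of [20]. When the layout is a linear order, we can also optimize the number of vertex pairs satisfying a quantifier-free formula $\theta$.

**Theorem 1.2.** *Quadratic $\mathrm{MSO}^{\mathrm{lay}}$ optimization is FPT parameterized by $\mathrm{nd}(G)$, $\|\varphi\|$, $\|\theta\|$ and the largest absolute value of a coefficient on the left-hand side of a constraint.*

Many of the following consequences were known individually.

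**Corollary 1.3.** *The following are FPT parameterized by $\mathrm{nd}(G)$ alone:*

- *the chromatic, achromatic, $b$-chromatic, Grundy, domatic and Hadwiger numbers;*
- *Hamiltonian Cycle, Path Cover, Vertex-Disjoint Paths and Precoloring Extension;*
- *Equitable Coloring and Equitable Connected Partition, with the number of parts in the input;*
- *Sum Coloring and Minimum Bisection.*

*$L(p_1,\dots,p_r)$-Labeling is FPT with $r$ and $\max p_i$ as further parameters, and Max-$q$-Cut with $q$ as a further parameter.*

Neighborhood diversity is exactly the right parameter for this logic.

**Theorem 1.4.** *Let $\mathcal C$ be a hereditary class of unbounded neighborhood diversity. Unless E = NE, there is a fixed $\mathrm{MSO}^{\mathrm{lay}}$ sentence, without constraints, whose model checking on colored graphs from $\mathcal C$ is not in P.*

For complements we study the following problem.

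> **MSO Subgraph**
>
> **Input:** A colored graph $G$, an integer $w$, an MSO₂ formula $\varphi(X_1,\dots,X_\ell)$, and linear inequalities in $|X_1|,\dots,|X_\ell|$.
>
> **Task:** Decide whether there are a spanning subgraph $F$ of $G$ of treewidth at most $w$ and sets $X_i$ that satisfy the inequalities and $F\models\varphi(X_1,\dots,X_\ell)$.

The subgraph $F$ keeps the colors of $G$. Our main technical result needs much less than bounded treewidth of the complement.

**Theorem 1.5.** *Let an integer $t$ be given such that the complement of $G$ has no $K_{t,t}$ subgraph. Then MSO Subgraph is in XP parameterized by $t+w+\|\varphi\|$. If $F$ must have maximum degree at most $\Delta$, it is FPT parameterized by $t+w+\|\varphi\|+\Delta$.*

This covers the complements of planar graphs, of graphs of bounded degeneracy, and of nowhere dense classes. The next theorem shows that both hypotheses in Theorem 1.5 are needed.

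**Theorem 1.6.** *Let $\mathcal H$ be a class closed under subgraphs. Consider MSO Subgraph, parameterized by $w+\|\varphi\|$, on the complements of graphs in $\mathcal H$.*

1. *If $\mathcal H$ excludes some star forest, the problem is FPT.*
2. *If $\mathcal H$ contains all star forests and excludes some biclique, the problem is in XP and W[1]-hard.*
3. *If $\mathcal H$ contains all bicliques, the problem is NP-hard for a fixed $\varphi$, with $w=\Delta=2$.*

| Class $\mathcal H$ | $F$ of bounded degree | $F$ of arbitrary degree |
|---|---|---|
| excludes a star forest | FPT | FPT |
| contains all star forests, excludes a biclique | FPT | XP and W[1]-hard |
| contains all bicliques | NP-hard | NP-hard |

**Corollary 1.7.** *On complements of $K_{t,t}$-free graphs, the following are FPT parameterized by $t+r$: Longest Path, Longest Cycle, Path Cover, finding the $r$-th power of a Hamiltonian cycle, finding a spanning tree of maximum degree at most $r$, and packing the most vertex-disjoint copies of an $r$-vertex graph. On $K_{t,t}$-free graphs themselves, so are finding a coloring with the fewest colors in which every color is used at most $r$ times, and deciding whether the antibandwidth exceeds $r$.*

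Finally, when the complement has bounded treewidth, one solution can satisfy conditions in a graph and in its complement at once. Let $\mathrm{MSO}^{\mathrm{GL}}$ be the logic of [20], that is, MSO₂ with arbitrary global and local cardinality constraints.

**Theorem 1.8.** *Consider an instance of $\mathrm{MSO}^{\mathrm{GL}}$ model checking on a graph $H$ with free vertex set variables $\bar X$, an integer $w$, and an MSO₂ formula $\varphi(\bar X)$. Deciding whether some satisfying assignment of the instance also satisfies $\varphi$ in a spanning subgraph of the complement of $H$ of treewidth at most $w$ is in XP, parameterized by $\mathrm{tw}(H)$, $w$ and the lengths of both formulas.*

## 2. Preliminaries

Graphs are finite and simple, and $n$ is the number of vertices. Each vertex has one of $c$ colors, and formulas have a unary predicate for each color. We count $c$ in the length $\|\varphi\|$. A quantity is *bounded* if it is at most a computable function of the parameters under discussion.

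### 2.1. MSO and its Extensions

**Layouts.** A *layout* of $G$ is a sequence of rooted trees whose vertex sets partition $V(G)$, with a linear order on the children of each vertex. It need not be related to the edges of $G$. Its trees are called *blocks*. A layout is *linear* if all blocks are single vertices.

An $\mathrm{MSO}^{\mathrm{lay}}$ formula $\varphi(X_1,\dots,X_\ell)$ is an MSO₁ formula with two further binary predicates: the ancestor relation and the preorder $<$ of the layout.

**Constraints.** There are three sorts.

- A *global constraint* is an inequality $\sum_i a_i|X_i|\le b$ with integer coefficients.
- A *local constraint* prescribes, for an index $i$ and every vertex $v$, an interval that must contain $|N(v)\cap X_i|$.
- A *block constraint* requires $\sum_i a_i|B\cap X_i|\le b$ for every block $B$ whose root lies in a specified set $X_j$. Its coefficients are written in unary, and the number of block constraints is counted in $\|\varphi\|$.

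*Model checking* asks whether some layout and some assignment satisfy $\varphi$ and all constraints.

In *quadratic optimization*, the layout is linear and only global constraints are allowed. We are also given a quantifier-free formula $\theta(x,y)$ in the same vocabulary, which may use the $X_i$. The task is to minimize the number of pairs satisfying $\theta$. Negating $\theta$ gives maximization.

**Binary trees.** We regard a layout as a binary tree on the same vertices. The left child of a vertex is its first child and the right child is its next sibling, where the roots count as siblings. The predicates of a layout are MSO-definable in this tree.

### 2.2. Treewidth and Neighborhood Diversity

Two vertices $u,v$ have the same *type* if $N(u)\setminus\{v\}=N(v)\setminus\{u\}$. The *neighborhood diversity* $\mathrm{nd}(G)$ is the number of types, and the types can be computed in polynomial time [23]. Adjacency of two distinct vertices depends only on their types.

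We use a standard way of describing graphs of bounded treewidth. A *code of width $w$* is a layout together with, for every vertex $v$, a *register* $r(v)\in\{0,\dots,w\}$ and a set $S(v)$ of registers other than $r(v)$.

The *content* $\rho_v(i)$ of register $i$ at $v$ is the nearest proper ancestor $u$ of $v$ with $r(u)=i$. We require it to exist for all $i\in S(v)$. The code *describes* the graph with the edges $v\rho_v(i)$ for $i\in S(v)$, and we say that $v$ *owns* these edges.

In the binary tree, the contents at $v$ pass unchanged to the right child. They pass to the left child with register $r(v)$ overwritten by $v$.

**Lemma 2.1.** *A graph has treewidth at most $w$ if and only if some code of width $w$ describes it.*

*Proof.* Given a code, assign to $v$ the bag consisting of $v$ and the contents $\rho_v(i)$ for $i\ne r(v)$. These bags form a tree decomposition along each block.

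Conversely, take a chordal supergraph with clique number at most $w+1$. Let $r$ be a proper $(w+1)$-coloring of it, and take the elimination forest of a perfect elimination ordering. Every edge joins a vertex $v$ to an ancestor $u$, and $u$ is adjacent to all vertices between them in the forest. Hence $u=\rho_v(r(u))$. ∎

A set of described edges is given by $w+1$ vertex sets, namely the owners of its edges for each register. So MSO Subgraph is a special case of $\mathrm{MSO}^{\mathrm{lay}}$ model checking.

### 2.3. Tools

An MSO sentence on labeled binary trees can be effectively converted into a deterministic bottom-up automaton [7, 33]. First-order model checking is FPT parameterized by the formula and the maximum degree [31, 13].

The *count vector* of a labeled word or tree records how often each letter occurs. A *linear set* is a set $\{b+P\lambda:\lambda\in\mathbb N^r\}$, where $b$ and $P$ are nonnegative and integral and $P$ has no zero column.

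**Proposition 2.2 (Parikh [28]).** *The count vectors of a regular language of words or trees form a finite union of linear sets, computable from an automaton.*

**Proposition 2.3 (Goemans and Rothvoss [19]).** *Let $\Pi,\Pi'\subseteq\mathbb R^D$ be rational polyhedra with $\Pi$ bounded. Whether $\Pi'$ contains a sum of integer points of $\Pi$, with repetitions allowed, can be decided in time $\mathrm{enc}(\Pi)^{2^{O(D)}}\mathrm{enc}(\Pi')^{O(1)}$, where $\mathrm{enc}$ is the binary encoding length.*

**Proposition 2.4 (Lokshtanov [25]).** *For integer matrices $Q$ and $A$, minimizing $x^{\mathsf T}Qx$ subject to $Ax\le b$ and $x\in\mathbb Z^D$ is FPT parameterized by $D$ and the largest absolute value of an entry of $Q$ or $A$.*

**Proposition 2.5 (Lozin [26]).** *A hereditary class of unbounded neighborhood diversity contains, for every $N$, a graph on $A=\{a_1,\dots,a_N\}$ and $B=\{b_1,\dots,b_N\}$ of the following form. Each of $A,B$ is a clique or an independent set, and $a_ib_j$ is an edge exactly when $i\sim j$, where $\sim$ is one of $=,\ne,\le$. These choices do not depend on $N$.*

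## 3. Graphs of Bounded Neighborhood Diversity

We begin with the lower bound and then give the two algorithms.

### 3.1. Theorem 1.4: Hardness for unbounded neighborhood diversity

*Proof of Theorem 1.4.* Assume E ≠ NE. Then some unary language $L$ lies in NP but not in P [2].

The usual encoding of a nondeterministic Turing machine gives a finite set of tiles, horizontal and vertical compatibility relations, and a polynomial $q$ with the following property. Call a compatible tiling of a rectangle *accepting for $m$* if its first row reads $t_0t_1^mt_2\cdots t_2t_3$ and its first column ends in a designated final tile. If $1^m\in L$, then the square of side $q(m)$ has an accepting tiling. Otherwise no rectangle has one.

Given $m$, take the graph of Proposition 2.5 with $N=q(m)^2$. Use colors to distinguish $A$ from $B$ and to mark $m$ vertices of $A$.

The bijection $a_i\mapsto b_i$ is first-order definable. This is clear for $=$ and $\ne$. For $\le$, the partner of $a$ is the neighbor $b\in B$ such that every vertex of $A$ adjacent to $b$ is adjacent to all neighbors of $a$ in $B$.

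A layout therefore defines two linear orders on $A$: the restriction $<_1$ of $<$, and the order $<_2$ carried over from $B$. Every pair of linear orders arises in this way.

The sentence guesses sets that cut the two successor relations into partial functions $h$ and $v$. It also guesses a tile for each element of $A$. It requires the following.

- Whenever $h(x)$ and $v(x)$ are defined, $h(v(x))$ and $v(h(x))$ are defined and equal.
- Tiles are compatible along $h$ and along $v$.
- Let $o$ be the $<_1$-least element. The maximal $h$-path from $o$ reads $t_0t_1^*t_2^*t_3$, and its positions carrying $t_1$ are exactly the marked vertices of the graph.
- The maximal $v$-path from $o$ ends in the final tile.

If $1^m\in L$, arrange $A$ in a square and use the row-major and column-major orders.

Conversely, suppose the sentence holds. By the first condition and induction, $(i,j)\mapsto v^jh^i(o)$ is defined on the rectangle spanned by the two paths from $o$. It sends horizontal and vertical steps to $h$ and $v$. Pulling the tiles back gives an accepting tiling, so $1^m\in L$. ∎

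### 3.2. Theorem 1.1: FPT algorithm for $\mathrm{MSO}^{\mathrm{lay}}$

*Proof of Theorem 1.1.* By the refinement lemma of [20, Section 3.2], we may split every type into at most $4^\ell$ types and assume that the local constraints are constant on each type.

**Letters.** The *letter* of a vertex consists of its type, its color and the set of indices $i$ with the vertex in $X_i$. A layout with an assignment is thus a labeled forest. Conversely, a labeled forest arises in this way exactly when it has the right number of nodes of each type and color. This is a linear condition on its count vector $x$.

Global constraints are also linear in $x$. Moreover, $|N(v)\cap X_i|$ is an affine function of $x$ that depends only on the letter of $v$. After guessing which letters occur, we can therefore express all these conditions by one system $\Sigma$ of linear inequalities in $x$.

Adjacency is determined by letters, so $\varphi$ becomes an MSO sentence on labeled forests. Take an automaton for it.

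**Blocks.** The *kind* of a block consists of the letter of its root and the state that the automaton reaches on the forest below the root. The automaton processes the blocks from right to left and needs only their kinds. So the sequences of kinds of accepted forests form a regular language of words.

The blocks of one kind form a regular tree language. By Proposition 2.2, their count vectors form a finite union of linear sets. Replace each kind by one copy for each of these sets. The word language remains regular.

Now each kind $\kappa$ has a linear set $\{b_\kappa+P_\kappa\lambda\}$, and every vector in this set belongs to a block of that kind. The root letter determines which block constraints apply. Write them as $A_\kappa y\le a_\kappa$, where $y$ is the count vector of the block.

Apply Proposition 2.2 to the word language, and try each resulting linear set $\{b_0+P_0\eta\}$. We must decide whether there is a vector $z=b_0+P_0\eta$ and, for each $\kappa$, a choice of $z_\kappa$ vectors $\lambda$, such that:

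- each chosen $\lambda$ satisfies $A_\kappa(b_\kappa+P_\kappa\lambda)\le a_\kappa$; and
- the sum of all the vectors $b_\kappa+P_\kappa\lambda$ satisfies $\Sigma$.

Every entry of such a $\lambda$ is at most $n$.

**The integer cone.** Let $\Pi$ be the polytope in the variables $z$, $(\lambda_\kappa)_\kappa$ and $\eta$ defined by

$$z\ge0,\qquad \sum_\kappa z_\kappa\le1,\qquad 0\le\eta\le1,$$

$$0\le\lambda_\kappa\le nz_\kappa,\qquad A_\kappa(z_\kappa b_\kappa+P_\kappa\lambda_\kappa)\le z_\kappa a_\kappa\quad\text{for all }\kappa .$$

An integer point of $\Pi$ describes at most one admissible block, together with an arbitrary 0/1 vector $\eta$. Let $\Pi'$ be given by $z=b_0+P_0\eta$ and by the system $\Sigma$ for $x=\sum_\kappa(z_\kappa b_\kappa+P_\kappa\lambda_\kappa)$. Our question is exactly whether $\Pi'$ contains a sum of integer points of $\Pi$.

The dimension is bounded. If $N$ is the input length, then $\mathrm{enc}(\Pi)\le g\log N$ for a bounded $g$. A bounded power of $\log N$ is at most a bounded multiple of $N$, so Proposition 2.3 gives FPT time. ∎

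### 3.3. Theorem 1.2: Quadratic objectives

*Proof of Theorem 1.2.* With the letters above, a linear layout is a word and $\varphi$ gives a deterministic word automaton with $s$ states. Feasibility is acceptance together with linear conditions on the count vector. Whether a pair of positions satisfies $\theta$ depends only on their letters and their relative order.

Factor a word into single letters and powers $v^i$ with $i\ge1$, where $1\le|v|\le s$ and $v$ returns the automaton to the state in which it is read. Among all optimal words and their factorizations, choose one with the fewest single letters, and then with the fewest powers.

There are no $s$ consecutive single letters, since they would contain a factor $v$ as above.

No two powers have the same $v$ and the same state. Suppose the word were $uv^izv^ju'$ with two such powers. All words $uv^azv^{i+j-a}u'$ with $0\le a\le i+j$ are feasible. Their cost is affine in $a$, because only pairs with one position in $z$ and the other in a copy of $v$ are affected. So $a=0$ or $a=i+j$ is also optimal and uses fewer powers.

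Thus some optimal word has the form $u_0v_1^{a_1}u_1\cdots v_m^{a_m}u_m$, where $m$ and the lengths of all $u_j,v_j$ are bounded and every choice of exponents is accepted. Enumerate these patterns.

For each pattern, the count vector is affine in the exponents. Twice the cost is a quadratic polynomial in them with bounded integer coefficients. An extra variable fixed to $1$ makes this polynomial homogeneous, and Proposition 2.4 applies. ∎

### 3.4. Applications (Corollary 1.3)

**Partitions.** The blocks form an ordered partition, and a global constraint on the set of roots controls the number of parts. The conditions for proper, complete, $b$- and Grundy colorings, domatic partitions and clique minors are all MSO conditions on this partition. For the two equitable problems with $q$ parts, add block constraints with bounds $\lfloor n/q\rfloor$ and $\lceil n/q\rceil$.

For Precoloring Extension, reject if some precolored class contains an edge. Otherwise merge each class into one vertex and make the merged vertices pairwise adjacent. This gives a Chromatic Number instance of neighborhood diversity at most $\nu+2^\nu$, where $\nu=\mathrm{nd}(G)$.

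**Paths.** Hamiltonian Cycle and Path Cover are instances of MSO Subgraph. For Vertex-Disjoint Paths, color each terminal by whether it is a source or a target and by the types of both members of its pair. Ask for disjoint paths that join every source to a target with the same pair of types. Equally colored targets have the same type, so permuting them gives the prescribed pairing.

**Labelings.** In an $L(p_1,\dots,p_r)$-labeling, let the blocks be the nonempty label classes in increasing order. Gaps between consecutive used labels may be assumed to be at most $\max p_i$. Let $X_g$ contain the roots of the blocks preceded by a gap $g$. The separation conditions are first-order, and the span is $\sum_g g|X_g|$.

**Quadratic objectives.** For Sum Coloring, list the color classes consecutively and let $X$ contain the first vertex of each. The sum of colors is the number of pairs $x\le y$ with $x\in X$. For the two cut problems, count adjacent pairs lying in different sets.

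## 4. Complements of Sparse Graphs

Throughout this section, $H$ is the complement of $G$. A *solution* is a graph $F$ on $V(H)$ sharing no edge with $H$, together with an assignment, that meets the requirements of MSO Subgraph.

After the lower bounds, the algorithm is developed in two stages. We first show that a solution needs only boundedly many vertices of high degree. We then show that almost all edges of $H$ can be ignored, because violations can be repaired afterwards.

### 4.1. Theorem 1.6: Hardness

**All bicliques.** Here $\mathcal H$ contains all bipartite graphs. Given a bipartite graph $J$, color its two sides and let $H$ be its bipartite complement. Let $\varphi$ say that $F$ is a Hamiltonian cycle alternating between the sides. A solution exists exactly when $J$ is Hamiltonian, which is NP-hard to decide [22].

**All star forests.** We reduce from Multicolored Clique with classes $V_1,\dots,V_k$, each numbered $1,\dots,M$. The graph $H$ has a star center of color $i$ for each vertex of $V_i$. It has a star center of color $\{i,j\}$ for each edge between $V_i$ and $V_j$. For every ordered pair $i\ne j$ there are two leaf colors, $(i,j,+)$ and $(i,j,-)$.

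- The center of vertex $a$ of $V_i$ gets $a$ leaves of color $(i,j,+)$ and $M-a$ leaves of color $(i,j,-)$, for each $j\ne i$.
- The center of an edge between $V_i$ and $V_j$ whose end in $V_i$ is $a'$ gets $M-a'$ leaves of color $(i,j,+)$ and $a'$ leaves of color $(i,j,-)$. The same is done with $i$ and $j$ exchanged.

For each leaf color, add $M$ isolated *spares* with a new color of their own.

The sentence asks for a set $K$ containing one center of each center color. Every leaf must be adjacent in $F$ to all of $K$, or to a spare for its color. Spares must have degree at most one. Put $w=k+\binom k2$.

The leaves of the centers in $K$ must use spares. Hence $a+M-a'\le M$ and $M-a+a'\le M$ for each chosen vertex and corresponding chosen edge. So $a=a'$, and $K$ describes a clique.

Conversely, given a clique, match the leaves of its centers to spares and join all other leaves to $K$. This graph avoids $H$ and has treewidth at most $|K|=w$. Thus the problem is W[1]-hard. ∎

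### 4.2. Solutions with few vertices of high degree

From now on, $H$ has no $K_{t,t}$ subgraph.

**Lemma 4.1.** *There is a number $d\ge1$, computable from $t$, $w$ and $\varphi$, with the following property. If a solution exists, then in some solution all but at most $d$ vertices have degree at most $d$.*

*Proof.* We represent solutions by codes, viewed as binary trees. The *label* of a vertex $v$ records its color, $r(v)$, $S(v)$, and which sets $X_i$ contain $v$ or the edges it owns. Each $|X_i|$ depends only on how often each label occurs.

The labeled binary trees that are codes satisfying $\varphi$ form an MSO-definable language. Fix a deterministic automaton for it.

**Contexts.** A *context* is a nonempty labeled binary tree with one empty child position designated as its *hole*. It *occurs* in a code if it is obtained from a subtree by removing a smaller, possibly empty, subtree. The product $CC'$ plugs $C'$ into the hole of $C$.

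Let $\mathrm{wr}(C)$ be the set of registers $r(v)$ over all $v$ at which the path from the root of $C$ to the hole turns left. The *effect* of $C$ consists of $\mathrm{wr}(C)$ and the map that $C$ induces on the states. Effects lie in a monoid of bounded size, and the effect of a product is the product of the effects.

Suppose $C$ occurs in a code with register contents $\rho$ at its root. Then:

- At the hole, registers outside $\mathrm{wr}(C)$ keep their contents, and those in $\mathrm{wr}(C)$ contain vertices of $C$.
- An edge owned by a vertex of $C$ ends either in $C$ or at some $\rho(i)$.

The vertices of $C$ and the registers $i$ appearing in these statements depend on $C$ alone, and not on where it occurs.

By Ramsey's theorem there is a bounded $R$ such that every product of $R$ contexts contains four consecutive subproducts with the same idempotent effect. To see this, color each pair $0\le a<b\le R$ by the effect of factors $a+1,\dots,b$ and take a monochromatic set of size five. Put $L=R2^R$.

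A *band* is an occurrence of a product $C_1\cdots C_m$ with $m\ge4$, whose factors have at most $L$ vertices each and share one idempotent effect. Its *length* is $m$. Registers outside $\mathrm{wr}(C_1)$ are *static*: they have the same contents at the roots of all factors. Every other register is overwritten by every factor.

Choose a solution, a code for it, and a sequence $B_1,\dots,B_b$ of pairwise vertex-disjoint bands, so that the sequence of lengths is lexicographically largest. A proper extension of a sequence counts as larger.

**Claim 4.2.** *The number $b$ is bounded.*

*Proof of the claim.* Let $W_i$ be the vertex set of the first four factors of $B_i$. Let $\sigma_i(x)$ be the content of its static register $x$, which may be undefined. Two bands $B_i,B_j$ with the same effect *interfere* if one of the following holds.

1. $H$ has an edge between $W_i$ and $W_j$.
2. For some static register $x$ with $\sigma_i(x)\ne\sigma_j(x)$, either $\sigma_i(x)$ has an $H$-neighbor in $W_j$ or $\sigma_j(x)$ has an $H$-neighbor in $W_i$.

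Number the at most $4L$ vertices of each $W_i$. Color each interfering pair $i<j$ by a reason. In case 1 the reason consists of the numbers of the two ends of an edge. In case 2 it consists of the register, the alternative that holds, and the number of the neighbor. There are boundedly many reasons.

Suppose sufficiently many bands with the same effect interfere pairwise. Ramsey's theorem gives $2t$ of them whose pairs all have the same reason. The first $t$ and the last $t$ then supply the two sides of a $K_{t,t}$ in $H$. Each side has $t$ distinct vertices, because it consists either of equally numbered vertices of disjoint sets $W_i$ or of pairwise different contents $\sigma_i(x)$. This is impossible.

So if $b$ exceeds a computable bound, there are $i<j$ such that

$$B_i=C_1C_2C_3C_4\cdots\qquad\text{and}\qquad B_j=D_1D_2D_3D_4\cdots$$

have the same effect and do not interfere. Exchange $C_2$ with $D_2D_3$, moving the vertices together with their labels. The two products become

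$$C_1D_2D_3C_3C_4\cdots\qquad\text{and}\qquad D_1C_2D_4\cdots .$$

Their effects are unchanged by idempotence, so the automaton still accepts. All sizes $|X_1|,\dots,|X_\ell|$ are unchanged too.

The register contents at the holes of $C_3$ and $D_4$ are as before. Hence only vertices of $D_2,D_3,C_3,C_2$ and $D_4$ can own new edges. A new edge arising from a non-static register joins $W_i$ to $W_j$. A new edge arising from a static register $x$ joins $W_j$ to $\sigma_i(x)$, or $W_i$ to $\sigma_j(x)$, and occurs only if these two contents differ.

Since the bands do not interfere, no new edge lies in $H$. We have obtained a solution in which $B_1,\dots,B_{i-1}$ are intact and $B_i$ is longer by one. This contradicts our choice and proves the claim.

**Claim 4.3.** *The number of vertices outside the bands is bounded.*

*Proof of the claim.* Contract each band to a marked node, with the subtree in its hole as the only child. There is no mark-free context with at most $L$ vertices and $R$ vertices on the path to its hole. Such a context is a product of $R$ contexts, so it would contain a band that extends our sequence.

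A mark-free subtree whose longest downward path has exactly $R$ vertices would give such a context. Hence every mark-free subtree has height less than $R$ and fewer than $2^R$ vertices.

Now consider the nodes whose subtrees contain a mark. At most $b$ of them are marked, and at most $b$ have two children of this sort. The others form at most $2b$ downward paths. Each path has fewer than $R$ nodes, since $R$ consecutive ones with their mark-free side subtrees would give a forbidden context. The whole contracted tree therefore has bounded size, which proves the claim.

Finally, let $v$ belong to a factor other than the last one of its band. It owns at most $w$ edges. Every other edge at $v$ is owned by a vertex in the same factor or the next one. Indeed, if $v$ is still in a register at the hole of its factor, the next factor overwrites that register. So $v$ has degree at most $w+2L$.

The remaining vertices lie outside the bands or in their last factors. By the two claims there are boundedly many of them. ∎

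### 4.3. Repairing a relaxed solution

We use the counting argument of Kővári, Sós and Turán [21].

**Lemma 4.4.** *Let $0<\varepsilon\le1$ and $\beta\ge t(2/\varepsilon)^t$. If $|U|\ge\beta$, then at most $\beta$ vertices have more than $\varepsilon|U|$ neighbors in $U$ in the graph $H$.*

*Proof.* Since $\varepsilon|U|\ge2t$, such a vertex is a common neighbor of at least an $(\varepsilon/2)^t$ fraction of the $t$-subsets of $U$. Each $t$-subset has fewer than $t$ common neighbors. ∎

Fix $d\ge 1$ and put

$$p=c\,2^d,\qquad \varepsilon=\frac1{2d(p+1)} .$$

Let $A$ be a set of at most $d$ vertices. Divide the other vertices into *classes* according to their color and their $H$-neighbors in $A$. There are at most $p$ classes.

**Definition 4.5.** Let $A\subseteq Z\subseteq Y$. The triple $(A,Z,Y)$ is *safe* if every class $U\not\subseteq Y$ satisfies:

- **(S1)** $|U|\ge2(d+1)(|Y|+1)$;
- **(S2)** every vertex outside $Z$ has at most $\varepsilon|U|$ $H$-neighbors in $U$.

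A *relaxed solution* for the triple is defined like a solution, except that disjointness from $H$ is replaced by:

- **(R1)** every vertex outside $A$ has degree at most $d$ in $F$;
- **(R2)** all $F$-neighbors of $Z\setminus A$ lie in $Y$;
- **(R3)** no common edge of $F$ and $H$ meets $A$ or lies inside $Y$.

**Lemma 4.6.** *If a safe triple has a relaxed solution, then a solution exists.*

*Proof.* Call a common edge of $F$ and $H$ a *conflict*. List the classes not contained in $Y$ as $U_1,\dots,U_q$ in nondecreasing order of size. Put $V_i=Y\cup U_1\cup\dots\cup U_i$. There is no conflict inside $V_0=Y$, and $V_q$ is the whole vertex set.

Suppose there is no conflict inside $V_{i-1}$. We show how to reduce the number of conflicts inside $V_i$ while preserving this.

Transposing two vertices of $U_i\setminus Y$, in $F$ and in the assignment, gives another relaxed solution. The two vertices have the same color and the same $H$-neighbors in $A$, and neither is an $F$-neighbor of $Z\setminus A$. The transposition does not change $F[V_{i-1}]$.

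Take a conflict inside $V_i$. It has an end $v\in U_i\setminus Y$, and its other end is outside $A$. We seek $v'\in U_i$ such that:

1. $v'\notin Y$, and $v'$ is not an $F$-neighbor of $v$;
2. $v'$ is not $H$-adjacent to any $F$-neighbor of $v$ outside $A$;
3. $v$ is not $H$-adjacent to any $F$-neighbor of $v'$ in $V_i\setminus A$.

Condition 1 excludes at most $|Y|+d$ vertices.

By (R2), the $F$-neighbors of $v$ outside $A$ are outside $Z$. So by (S2), condition 2 excludes at most $d\varepsilon|U_i|$ vertices. It excludes $v$ itself.

By (S2) and the ordering of the classes, $v$ has at most $|Y|+p\varepsilon|U_i|$ $H$-neighbors in $V_i\setminus A$. Each has degree at most $d$ in $F$. So condition 3 excludes at most $d|Y|+dp\varepsilon|U_i|$ vertices.

The total is at most $(d+1)|Y|+d+|U_i|/2$, which is less than $|U_i|$ by (S1). Hence $v'$ exists.

After transposing $v$ and $v'$, neither lies in a conflict inside $V_i$, and all edges avoiding both are unchanged. So the number of conflicts inside $V_i$ has decreased. Repeating this for $i=1,\dots,q$ removes all conflicts. ∎

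**Lemma 4.7.** *Fix an integer $\beta\ge t(2/\varepsilon)^t$. Given $A$ with $|A|\le d$, one can compute in FPT time a set $Z\supseteq A$ and a number $y\ge(d+1)|Z|$, bounded in terms of $c,d,\beta$, such that:*

- *$Z$ contains every class with at most $\beta$ vertices;*
- *$(A,Z,Y)$ is safe for every $Y\supseteq Z$ with $|Y|\le y$.*

*Proof.* Put $y(s)=(d+1)(d+ps+p\beta)$. Define $s_0=\beta$ and $s_{j+1}=2(d+1)(y(s_j)+1)$. Among the $p+1$ intervals $(s_j,s_{j+1}]$ with $0\le j\le p$, one contains no class size. Fix this $j$.

Let $Z$ consist of $A$, all classes of size at most $s_j$, and, for every larger class $U$, the vertices with more than $\varepsilon|U|$ $H$-neighbors in $U$. By Lemma 4.4, $|Z|\le d+ps_j+p\beta$. Put $y=y(s_j)$.

A class not contained in $Y$ has more than $s_j$ vertices, and hence more than $s_{j+1}$. This gives (S1), and (S2) holds by the choice of $Z$. ∎

**Proposition 4.8.** *Let $d$ be as in Lemma 4.1. A solution exists if and only if some safe triple with $|Y|$ bounded has a relaxed solution. For a given triple with $|Y|$ bounded, the existence of a relaxed solution can be decided in FPT time. It depends only on the colored graph $H[Y]$, with $A$ and $Z$ marked, and on the sizes of the classes.*

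*Proof.* One direction is Lemma 4.6. For the other, take a solution from Lemma 4.1 and let $A$ be its set of vertices of degree greater than $d$. Take $Z$ from Lemma 4.7 and put $Y=Z\cup N_F(Z\setminus A)$. Then $|Y|\le(d+1)|Z|\le y$. The triple is safe, and our solution is a relaxed solution for it.

Let $H'$ keep only those edges of $H$ that meet $A$ or lie inside $Y$. Up to isomorphism, $H'$ is determined by the data in the statement, and $\mathrm{nd}(H')\le|Y|+2^d$. Mark $A,Z,Y$ by colors. By Lemma 2.1, the existence of a relaxed solution is an instance of $\mathrm{MSO}^{\mathrm{lay}}$ model checking on $H'$. Apply Theorem 1.1. ∎

### 4.4. Theorems 1.5, 1.6 and 1.8: The algorithms

*Proof of Theorem 1.5.* For the XP algorithm, enumerate all triples with $|Y|$ within the bound of Proposition 4.8. Test safety and the existence of a relaxed solution.

Now suppose $F$ must have maximum degree at most $\Delta$. Include this requirement in $\varphi$, and take $d=\max(\Delta,1)$ and $A=\emptyset$. Compute $Z$ and $y$ by Lemma 4.7. As in Proposition 4.8, a solution exists exactly when some $Y\supseteq Z$ with $|Y|\le y$ has a relaxed solution.

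Enumerate the possible colored graphs $K$ on $Z\cup\{z_1,\dots,z_m\}$ with $K[Z]=H[Z]$ and at most $y$ vertices. Keep those for which a relaxed solution would exist if $H[Y]$ were $K$. Deleting edges from $H[Y]$ preserves relaxed solutions. So it remains to find distinct vertices $v_1,\dots,v_m\notin Z$, with the colors of $z_1,\dots,z_m$, such that every non-edge of $K$ becomes a non-edge of $H$.

Give $z_i$ the list of vertices outside $Z$ that have its color and the required non-adjacencies to $Z$. Put $\beta'=t4^t$.

If some list has at most $4^m m\beta'$ entries, branch on its entries. Update the other lists for distinctness and for the required non-adjacencies, and recurse.

If all lists are longer, the vertices exist. By Lemma 4.4 with $\varepsilon=1/2$, the first list contains a vertex adjacent in $H$ to at most half of each other list. Choose it, and delete it and its neighbors from the other lists. Each list keeps at least a quarter of its entries, so this step can be repeated until all vertices are chosen.

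The search tree has bounded size, and the algorithm runs in FPT time. ∎

*Proof of Theorem 1.6.* The hardness statements were proved in Section 4.1, and the XP statement is Theorem 1.5. It remains to treat a class that excludes a star forest.

Such a class excludes the union of $s$ disjoint stars with $s$ leaves each, for some $s$. Put $h=s(s+1)$. The set $D$ of vertices of degree greater than $h$ in $H$ has at most $h$ elements, since otherwise the stars could be chosen greedily. In particular, $H$ is $K_{h+1,h+1}$-free.

Refine the coloring so that every vertex of $D$ has its own color and each color determines the neighbors in $D$. Then fix $d,p,\varepsilon$, and choose $\beta\ge h/\varepsilon$ in Lemma 4.7.

Call a triple *closed* if $D\cup N_H(A\setminus D)\subseteq Z$. The triple constructed in Proposition 4.8 is closed. Indeed, every vertex of this union is in $A$ or in a class with at most $h\le\beta$ vertices. Moreover, every class not contained in $Y$ has more than $h/\varepsilon$ vertices.

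The *profile* of a triple is the isomorphism type of the colored graph $H[Y]$ with $A$ and $Z$ marked. In a closed triple, the color of a vertex outside $Y$ determines its neighbors in $A$. So the profile and the numbers of vertices of each color determine all class sizes.

For each of the boundedly many profiles, test the following.

1. Some closed triple has this profile.
2. Every class not contained in $Y$ satisfies (S1) and has at least $h/\varepsilon$ vertices.
3. A relaxed solution exists.

The first test is a first-order sentence about the colored graph $H-D$, which has maximum degree at most $h$. The other two depend only on the profile. All three take FPT time.

If a solution exists, some profile passes. Conversely, suppose a profile passes. Vertices outside $Z$ have degree at most $h$ in $H$, so test 2 implies (S2). The triple is safe, and Lemma 4.6 gives a solution. ∎

*Proof of Theorem 1.8.* The graph $H$ is $K_{t,t}$-free for $t=\mathrm{tw}(H)+1$. Regard membership in $\bar X$ as part of the color of a vertex. Proposition 4.8 then applies to every assignment, with the same bounds.

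Enumerate $A,Z,Y$, the membership of the vertices of $Y$ in $\bar X$, and the sizes of all classes. There are $n^{f}$ choices for a bounded $f$. Each choice determines whether (S1) holds and whether a relaxed solution exists.

For a choice that passes both tests, we must find $\bar X$ that agrees with the choice and satisfies both the given instance and (S2). Add one free set variable for each class and define it in MSO from $\bar X$ and $A$. Its size is a global constraint, and (S2) is a local constraint on it.

This is an instance of $\mathrm{MSO}^{\mathrm{GL}}$ model checking on $H$, with the vertices of $Y$ named by colors. It is solvable in XP time by [20, Theorem 1.1], which also holds for colored graphs [20, Section 4.3]. ∎

### 4.5. Applications (Corollary 1.7)

Paths, cycles, linear forests, $r$-th powers of cycles, trees of maximum degree at most $r$, and disjoint unions of copies of an $r$-vertex graph are all MSO₂-definable, also after adding isolated vertices. Their treewidth and maximum degree are at most $\max(2,2r)$. In each optimization problem, the objective is the size of a definable set.

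A coloring of $H$ with classes of size at most $r$ is a spanning union of cliques of size at most $r$ in its complement. The antibandwidth of $H$ exceeds $r$ exactly when its complement contains the $r$-th power of a Hamiltonian path.

Theorem 1.5 also applies to a graph obtained by deleting the edges of a given $K_{t,t}$-free graph $H$ from a given graph $G_0$, with $\mathrm{nd}(G_0)$ as a further parameter. Use the types of $G_0$ as colors, and let $\varphi$ require that every edge of $F$ joins adjacent types.

## 5. Conclusions

**Limits of the logic.** Assuming E ≠ NE, Theorems 1.1 and 1.4 characterize bounded neighborhood diversity among hereditary classes as the condition under which MSO with a guessed forest is tractable. The logic does not account for every known algorithm. We have no direct encoding of Graph Motif with many colors, or of Capacitated Dominating Set with individual capacities. Our dependence on the formula is non-elementary, because we construct automata.

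**Other dense classes.** Theorem 1.6 settles MSO Subgraph for the complements of subgraph-closed classes. A classification of all hereditary classes remains open. It would have to include bounded treewidth, bounded neighborhood diversity and the complements of biclique-free classes. The first reduction in Section 4.1 shows that bounded independence number does not suffice for colored graphs. In view of [12], it would be interesting to know which formulas are tractable for that parameter on uncolored graphs.
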